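\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Where to place a hole that is not Markov.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bunimovich and Yurchenko proved that, of two Markov holes of equal size for the map $x\mapsto\kappa x \bmod 1$, the one with the larger minimal period leaks faster at all times. We extend this theorem to arcs of any length and any position. If one arc contains a periodic point whose period is less than the recurrence time of another arc of the same length, then for every $\kappa\ge3$ the first arc has the smaller escape rate and, from that period on, the larger survival probability. For the doubling map this statement is false. It is true if the two times differ by at least two, if the length is a power of $1/2$, or if the length is below an asymptotically sharp threshold. We also find a slowest hole of every length and a fastest hole for a set of lengths of full dimension. Among Gibbs measures of expanding circle maps, only the measure of maximal entropy admits such an ordering of holes.
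\end{abstract}
\maketitle

\section{Introduction.}

Two holes of the same size in the phase space of a chaotic map need not leak equally fast. Bunimovich and Yurchenko \cite{BY} found a rule that decides between them for the maps $x\mapsto\kappa x \bmod 1$: the hole whose shortest periodic orbit is longer leaks faster. The rule orders the survival probabilities at all finite times, and not only the escape rates. It was proved for Markov holes, that is, for the intervals $[i\kappa^{-N},(i+1)\kappa^{-N}]$. Such a hole is a single forbidden word, and the proof rests on results about words \cite{GO}, \cite{Eri}, \cite{CCM}, \cite{Man}.

The later comparison theorems that we know of also concern cylinders. Cheriyath and Agarwal \cite{CA} ordered the escape rates of unions of cylinders with no cross-correlations, over large enough alphabets. Bolding and Bunimovich \cite{BB} compared first hitting probabilities. Bonanno, Cristadoro and Lenci \cite{BCL} found the fastest cylinder for Bernoulli measures, and showed by an example that the rule can fail for them. For other holes there are asymptotic formulas as the hole shrinks to a point \cite{KL}, \cite{FP}, \cite{Det}, and criteria for the survivor set to be large \cite{GS}. These do not compare two given holes at a given time.

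In this paper we ask what becomes of the rule when the holes are arbitrary arcs of equal length. The minimal period of a Markov hole equals its Poincar\'e recurrence time. For a general arc the two may differ, and we show that neither of them alone orders the holes. One has to compare the minimal period of the first hole with the recurrence time of the second. In this form the rule turns out to hold for all $\kappa\ge3$, at all finite times, with no restriction on size or position.

The doubling map is an exception. Here the rule can fail, even when period and recurrence time agree in each hole. It can fail only if the two times are consecutive integers $m$ and $m+1$ and the length exceeds $1/(4^m+1)$ and is not a power of $1/2$. For every $m\ge3$ we give a counterexample of length $1/(4^m-2^{m+1})$.

Our approach is to attach two autocorrelations to an arc, a lower and an upper one. They replace the exact generating function of a forbidden word by two inequalities. The main work is to show that these inequalities can be solved without losing their direction.

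Section \ref{sec:def} fixes the notation. Section \ref{sec:main} states and proves the main results. Section \ref{sec:gen} treats nonlinear maps and Gibbs measures, and Section \ref{sec:end} says what is left open.

\section{Definitions and auxiliary results.}\label{sec:def}

Let $\kappa\ge2$ be an integer, let $Tx=\kappa x$ on $\T=\mathbb R/\mathbb Z$, and let $\lambda$ be the Lebesgue measure. A \emph{hole} is an open arc $H=(x_0,x_0+h)$ of length $h\in(0,1)$. It is a \emph{Markov hole} if $h=\kappa^{-N}$ and $x_0\in\kappa^{-N}\mathbb Z$.

\subsection{Recurrences.}

\begin{definition}
The \emph{recurrence time} $\tau(H)$ is the least $n\ge1$ with $T^nH\cap H\neq\emptyset$. The \emph{minimal period} $\pi(H)$ is the least period of a periodic point in the closure of $H$.
\end{definition}

\begin{proposition}\label{p:rec}
Let $H$ be a hole of length $h$ and let $k\ge1$.
\begin{enumerate}
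\item If $\pi(H)$ divides $k$, then $H\subset T^kH$. In particular $\tau(H)\le\pi(H)$.
\item If $\tau(H)>k$, then $h\le1/(\kappa^k+1)$.
\item If $T^{\tau(H)}$ maps neither endpoint of $H$ into $H$, then $\tau(H)=\pi(H)$. This applies to all Markov holes.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) A lift of $T^k$ is a dilation about a point of the closure of $H$. (2) The arcs $H$ and $T^kH$ are disjoint, so $h+\kappa^kh\le1$. (3) Put $k=\tau(H)$ and view $H$ as an interval of $\mathbb R$. For some integer $j$ the interval $\kappa^kH-j$ meets $H$. It has no endpoint in $H$, so it contains $H$. Hence $x\mapsto\kappa^kx-j$ has a fixed point in the closure of $H$.
\end{proof}

\begin{remark}\label{r:typical}
By (2) we have $\tau(H)\le\lceil\log_\kappa(1/h)\rceil$. So by (3) the positions $x_0$ with $\tau(H)\ne\pi(H)$ have measure at most $2h\lceil\log_\kappa(1/h)\rceil$.
\end{remark}

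\subsection{Escape rate.}

Let $\Omega_n(H)=\bigcup_{i=0}^nT^{-i}H$. The \emph{survival probability} and the \emph{escape rate} are
$$
s_n(H)=1-\lambda(\Omega_n(H)),\qquad \rho(H)=-\limsup_{n\to\infty}\frac1n\ln s_n(H).
$$
This is the convention of \cite{FP}. It agrees with that of \cite{BY} whenever the limit exists. The series
$$
W_H(t)=\sum_{n\ge0}\kappa^ns_n(H)\,t^n
$$
has nonnegative coefficients and radius of convergence $e^{\rho(H)}/\kappa$.

\subsection{Power series.}

We write $P\preceq Q$ if every coefficient of the power series $Q-P$ is nonnegative. Such an inequality may be multiplied by any series $R\succeq0$.

\begin{lemma}\label{l:inv}
Let $P$ and $Q$ have constant term $1$. If $P\preceq Q$ and $1/Q\succeq0$, then $Q/P\succeq1$ and $1/P\succeq1$.
\end{lemma}
\begin{proof}
We have $Q/P=\sum_{j\ge0}\big((Q-P)/Q\big)^j$ and $1/P=(Q/P)(1/Q)$.
\end{proof}

We will use this lemma often, in many cases with $Q=1$. For $p\ge1$ put
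$$
D_p=1-2t+t^p-t^{p+1},\qquad\text{and let}\qquad D_\infty=1-2t .
$$
For $1\le p\le\infty$ one has
\begin{equation}\label{e:Dp}
\frac{D_p}{1-t}=1-\sum_{k\ge1,\ k\ne p}t^k .
\end{equation}
Hence $(1-t)/D_p\succeq0$ and $1/D_p\succeq0$. Also $D_p$ has exactly one zero $r_p$ in $(0,1)$ and is positive on $[0,r_p)$. Note that $r_\infty=1/2$ and $D_1=1-t-t^2$.

\section{Escape through arbitrary arcs.}\label{sec:main}

We prove the following extension of the main theorem of \cite{BY}.

\medskip
\noindent\textbf{Theorem (Main Theorem).}
\emph{Let $A$ and $B$ be any two holes of the same length $h$, and suppose that $m=\pi(A)<\tau(B)$. If $\kappa\ge3$, then
\begin{equation}\label{e:main}
\rho(A)<\rho(B)\qquad\text{and}\qquad s_n(A)>s_n(B)\quad\text{for all } n\ge m .
\end{equation}
If $\kappa=2$, then \eqref{e:main} holds under any one of the conditions
$$
\tau(B)\ge m+2;\qquad h=2^{-N}\text{ for some }N\in\mathbb N;\qquad h\le\frac1{4^m+1}.
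$$}

By Proposition \ref{p:rec}(3), the theorem of \cite{BY} is the case in which both holes are Markov. By Remark \ref{r:typical}, for small $h$ and most positions the hypothesis simply reads $\pi(A)<\pi(B)$. Section \ref{s:sharp} shows that the form of the hypotheses is forced.

\medskip
\noindent\textbf{Theorem (Sharpness).}
{\em
\begin{enumerate}
\item Let $\kappa=2$ and $m\ge3$. There are holes $A$, $B$ of length $1/(4^m-2^{m+1})$ with $\pi(A)=\tau(A)=m$, $\pi(B)=\tau(B)=m+1$ and $\rho(A)>\rho(B)$.
\item For all $\kappa\ge2$ and $g\ge1$ there are holes $A$, $B$ of the same length $\kappa^{-N}$ with $\pi(B)\ge\pi(A)+g$ and $\rho(A)>\rho(B)$.
\item Statement (2) also holds with $\tau$ in place of $\pi$.
\end{enumerate}}

\medskip
In Section \ref{s:extr} we locate holes that are extremal among all arcs of their length.

\medskip
\noindent\textbf{Theorem (Extremal Holes).}
{\em Let $H$ be any hole of length $h$.
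\begin{enumerate}
\item One has $s_n(H)\le s_n\big((1-h,1)\big)$ for all $n$.
\item Suppose that, for some $j\ge1$, $h\le(\kappa-1)\kappa^{-j-1}$ and the expansion $h=\sum_{k\ge1}\eps_k\kappa^{-k}$ has no $j$ consecutive digits $\kappa-1$. Let $H^*=(1-\kappa^{-j},1-\kappa^{-j}+h)$. Then $s_n(H)\ge s_n(H^*)$ for all $n$. The maximal escape rate is $\rho(H^*)=\ln(\kappa t^*)$, where $t^*$ is the least zero of $1-\kappa t+\sum_k\eps_kt^k$ in $(0,1)$, or $t^*=1$ if there is none.
\end{enumerate}}

\subsection{Autocorrelation of an arc.}

Let $\ell_k$ be the fractional part of $\kappa^kh$, and put
$$
\eps_k=\kappa\ell_{k-1}-\ell_k,\qquad E(t)=\sum_{k\ge1}\eps_kt^k .
$$
The $\eps_k$ are the digits of $h$ in base $\kappa$, and infinitely many of them are less than $\kappa-1$. For $H=(x_0,x_0+h)$ and $k\ge0$ consider the possibly empty arc
$$
G_k=(\kappa^kx_0,\ \kappa^kx_0+\ell_k)\subset\T .
$$
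Then $G_0=H$. The map $T$ wraps $G_k$ around the circle $\eps_{k+1}$ times and covers $G_{k+1}$ once more.

\begin{definition}
Put $c_k^-(H)=1$ if $H\subset G_k$, and $c_k^+(H)=1$ if $H\cap G_k\ne\emptyset$. Otherwise these numbers are $0$. The \emph{lower} and \emph{upper autocorrelations} of $H$ are $C^\pm_H=\sum_{k\ge0}c_k^\pm(H)t^k$.
\end{definition}

If $\kappa^kh<1$, then $G_k=T^kH$. So Proposition \ref{p:rec} gives
\begin{equation}\label{e:cpm}
\begin{aligned}
c_k^+(H)&=0&&\text{if } 1\le k<\tau(H),\\
c_k^-(H)&=1&&\text{if }\pi(H)\text{ divides }k\text{ and }\kappa^kh<1 .
\end{aligned}
\end{equation}
If $\kappa^Nh$ is an integer, then $c_k^\pm(H)=0$ for $k\ge N$. For a Markov hole both sequences are the usual autocorrelation of its word.

By a \emph{binary series} we mean $c=\sum_{k\ge0}c_kt^k$ with $c_0=1$ and all $c_k\in\{0,1\}$. Given $h$, put
$$
P_c=(1-\kappa t)\,c+E,\qquad W_c=\frac{1-h/P_c}{1-\kappa t}.
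$$
Let $t_c$ be the least zero of $P_c$ in $(0,1)$, or $t_c=1$ if there is none. Since $P_c>0$ on $[0,1/\kappa]$, we have $t_c>1/\kappa$.

For a Markov hole with autocorrelation $c$, the identity $W_H=W_c$ is the formula of Guibas and Odlyzko \cite{GO}. Following the orbits of the endpoints, as we do with $G_k$, is the basic device of kneading theory \cite{MT}. For the hole $(0,h)$ it gives the known equation for the escape rate in terms of the digits of $h$; see \cite{Det}. Another renewal approach to escape rates is in \cite{CKD}.

\subsection{Bounds for the survival probability.}

Let $X_n=\T\setminus\Omega_n(H)$ for $n\ge0$, and $X_n=\T$ for $n<0$. For $n\in\mathbb Z$ define the measure
$$
\mu_n(U)=\kappa^n\lambda(U\cap X_n).
$$

\begin{lemma}\label{l:renewal}
Let $Z=1/(1-\kappa t)-W_H$ and let $c$ be a binary series. If $c\preceq C_H^-$, then $P_cZ\preceq h/(1-\kappa t)$. If $c\succeq C_H^+$, then $P_cZ\succeq h/(1-\kappa t)$. Moreover $(1-\kappa t)Z\succeq0$.
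\end{lemma}
\begin{proof}
The set $T^{-1}X_{n-1}$ is the disjoint union of $X_n$ and a set $Y_n\subset H$, which is empty for $n<0$. Put $u_n=\mu_n(\T)$ and $z_n=\kappa^n-u_n$. Then $z_n=0$ for $n<0$ and $Z=\sum z_nt^n$. Also
$$
v_n:=\kappa^n\lambda(Y_n)=\kappa u_{n-1}-u_n=z_n-\kappa z_{n-1},
$$
which proves the last assertion. Computing $\kappa^n\lambda(G_k\cap T^{-1}X_{n-1})$ in two ways gives
$$
\mu_n(G_k)+\kappa^n\lambda(G_k\cap Y_n)=\eps_{k+1}u_{n-1}+\mu_{n-1}(G_{k+1}).
$$
Replace $n$ by $n-k$ and sum over $k\ge0$. For $n\ge0$ we have $\mu_n(G_0)=0$, and $\mu_{n-k}(G_k)\le\kappa^{n-k}\to0$. The sum telescopes to
$$
\sum_{k=0}^n\kappa^{n-k}\lambda(G_k\cap Y_{n-k})=\sum_{k\ge1}\eps_ku_{n-k}=\kappa^nh-\sum_{k=1}^n\eps_kz_{n-k}.
$$
Since $Y_{n-k}\subset H$, the $k$th term on the left lies between $c_k^-(H)v_{n-k}$ and $c_k^+(H)v_{n-k}$. The $n$th coefficient of $P_cZ$ is $\sum_kc_kv_{n-k}+\sum_k\eps_kz_{n-k}$, so both inequalities follow.
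\end{proof}

\begin{lemma}\label{l:bounds}
Let $c$ be a binary series with $1/P_c\succeq0$.
\begin{enumerate}
\item If $c\preceq C_H^-$, then $W_H\succeq W_c$. If also $t_c<1$, then $\rho(H)\le\ln(\kappa t_c)$.
\item If $c\succeq C_H^+$, then $W_H\preceq W_c$ and $\rho(H)\ge\ln(\kappa t_c)$.
\item If $D_p/P_c\succeq1$, then $t_c\le r_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Multiplying the inequalities of Lemma \ref{l:renewal} by $1/P_c$ gives those between $W_H$ and $W_c$. The function $P_c$ is analytic in the unit disc and has no zero in $[0,t_c)$. By Pringsheim's theorem the series $1/P_c$ converges for $|t|<t_c$. So does $W_c$, because $P_c(1/\kappa)=h$ and the singularity at $1/\kappa$ is removable. This proves (2). If $t_c<1$, then $W_c(t)\to+\infty$ as $t\uparrow t_c$, which proves (1). In (3) we have $1/P_c\succeq1/D_p$, and the last series diverges at $r_p$.
\end{proof}

\begin{lemma}\label{l:comp}
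Let $A$, $B$ be holes of length $h$, let $a\preceq C_A^-$ and $b\succeq C_B^+$ be binary series, and let $1\le p\le\infty$. Let $P$ be one of $P_a$, $P_b$. Suppose that
\begin{enumerate}
\item[(i)] $a-b\succeq t^mD_p/(1-t)$;
\item[(ii)] $1/P_a\succeq0$, $1/P_b\succeq0$ and $D_p/P\succeq1$;
\item[(iii)] either $P(r_p)<0$, or the two sides of {\rm(i)} are different.
\end{enumerate}
Then \eqref{e:main} holds.
\end{lemma}
\begin{proof}
By Lemma \ref{l:bounds}, (i) and (ii),
$$
W_A-W_B\succeq W_a-W_b=\frac{h(a-b)}{P_aP_b}\succeq\frac{ht^m}{1-t}\cdot\frac{D_p}{P_aP_b}\succeq\frac{ht^m}{1-t}.
$$
Thus $s_n(A)-s_n(B)\ge h\kappa^{-n}$ for $n\ge m$.

Let $t_0=\min(t_a,t_b)$. Then $1/\kappa<t_0\le r_p$, and $t_0<r_p$ if $P(r_p)<0$. In both cases of (iii), condition (i) gives $a(t_0)>b(t_0)$. Hence
$$
P_b(t_0)-P_a(t_0)=(\kappa t_0-1)\big(a(t_0)-b(t_0)\big)>0 .
$$
The numbers $P_a(t_0)$ and $P_b(t_0)$ are nonnegative and one of them is zero. So $t_a=t_0<t_b$, and $\rho(A)\le\ln(\kappa t_a)<\ln(\kappa t_b)\le\rho(B)$.
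\end{proof}

By \eqref{e:Dp}, condition (i) says that $a_m>b_m$, and that $a_k\ge b_k$ for $k<m$ and, if $p<\infty$, for $k=m+p$. Note also that $D_p/P\succeq1$ implies $1/P\succeq0$.

\subsection{Ordering by autocorrelation.}

\begin{lemma}\label{l:pos}
Let $c$ be a binary series.
\begin{enumerate}
\item If $\kappa\ge3$ and $h\le\kappa^{-2}$, then $D_\infty/P_c\succeq1$ and $P_c(1/2)<0$.
\item If $\kappa=2$, $h=2^{-N}$, $0<\deg c<N$, and $p$ is the least positive index with $c_p=1$, then $D_p/P_c\succeq1$.
\item If $\kappa=2$ and $h<1/16$, then $D_1/P_c\succeq1$ and $P_c(r_1)<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Here $E(1/2)<(\kappa-1)/4\le(\kappa-2)/2$, so $P_c(1/2)<0$. For $n\ge1$ the $n$th coefficient of $P_c/D_\infty$ is
\begin{equation}\label{e:coef}
c_n-(\kappa-2)\sum_{j<n}2^{n-1-j}c_j+\sum_{k\le n}2^{n-k}\eps_k .
\end{equation}
This is an integer, and it is at most $1-2^n\big((\kappa-2)/2-E(1/2)\big)<1$. So $P_c/D_\infty\preceq1$, and Lemma \ref{l:inv} applies.

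(2) Here $E=t^N$. For $n\ge1$ the $n$th coefficient of $P_c/(1-t)$ is
$$
c_n+\mathbf 1_{n\ge N}-\sum_{j<n}c_j .
$$
It equals $-1$ for $n<p$ and $0$ for $n=p$, and it is at most $-1$ for $n>p$. So $P_c/(1-t)\preceq D_p/(1-t)$ by \eqref{e:Dp}, and Lemma \ref{l:inv} applies.

(3) Here $\eps_1=\dots=\eps_4=0$. Since $1-r_1=r_1^2$ and $2r_1-1=r_1^3$, we get $P_c(r_1)<-r_1^3+r_1^5/(1-r_1)=0$. Let $F_n$ be the Fibonacci numbers, with $F_{-1}=1$ and $F_0=0$. Then
$$
\frac1{D_1}=\sum_{n\ge0}F_{n+1}t^n,\qquad\frac{1-2t}{D_1}=1-\sum_{n\ge1}F_{n-2}t^n .
$$
For $n\ge1$ the $n$th coefficient of $P_c/D_1$ is therefore
$$
d_n=c_n-\sum_{j<n}c_jF_{n-j-2}+\sum_{k=5}^n\eps_kF_{n-k+1}.
$$
Thus $d_1=c_1-1$ and $d_2=c_2-c_1$. For $n\ge3$ the last sum is at most $F_{n-2}-1$. Keeping only the terms $j=0$ and $j=n-1$, we find $d_n\le-c_{n-1}$ for $n\ge3$. If $d_2\le0$, then $P_c/D_1\preceq1$. Otherwise $c_1=0$ and $c_2=1$, and
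$$
P_c/D_1\preceq1-t+t^2-t^3=\frac{1-t^4}{1+t}.
$$
The reciprocal of the right side has nonnegative coefficients, so Lemma \ref{l:inv} applies in both cases.
\end{proof}

Words of equal length are ordered by the lexicographic order of their autocorrelations, strictly so from the first moment at which the counts differ \cite{GO}, \cite{Eri}, \cite{CCM}, \cite{Man}. The next theorem contains this result and extends it to arcs.

\begin{theorem}\label{t:lex}
Let $A$, $B$ be holes of length $h$. Suppose that $c_k^-(A)\ge c_k^+(B)$ for $k<m$ and $c_m^-(A)>c_m^+(B)$. Then \eqref{e:main} holds in each of the following cases:
\begin{enumerate}
\item $\kappa\ge3$ and $h\le\kappa^{-2}$;
\item $\kappa=2$ and $h=2^{-N}$;
\item $\kappa=2$, $h<1/16$ and $c_{m+1}^-(A)\ge c_{m+1}^+(B)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use Lemmas \ref{l:comp} and \ref{l:pos} with $a=C_A^-$, $b=C_B^+$ and $P=P_a$. Cases (1) and (3) are immediate, with $p=\infty$ and $p=1$ respectively.

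In case (2), $a$ and $b$ are polynomials of degree less than $N$, so (iii) holds. Let $p$ be the least positive index with $a_p=1$. If $m+p\ge N$, then $b_{m+p}=0$. If $m+p<N$, then $A\subset T^pA$ and $A\subset T^mA$ give $A\subset T^{m+p}A$, so $a_{m+p}=1$. This proves (i). Condition (ii) follows from Lemma \ref{l:pos}(2), except for $1/P_b\succeq0$ when $b=1$. In that case $P_b=(1-t)(1-t-\dots-t^{N-1})$, and the claim is clear.
\end{proof}

\subsection{Main result.}

\begin{proof}[Proof of the Main Theorem]
By Proposition \ref{p:rec}(2),
$$
h\le\frac1{\kappa^{\tau(B)-1}+1}<\kappa^{-m}.
$$
By \eqref{e:cpm}, $c_m^-(A)=1$ and $c_k^+(B)=0$ for $1\le k<\tau(B)$. So Theorem \ref{t:lex} gives the result if $\kappa\ge3$ and $m\ge2$, if $\kappa=2$ and $h=2^{-N}$, and if $\kappa=2$, $m\ge3$ and $\tau(B)\ge m+2$.

Four cases remain. In each we choose $a$, $b$, $p$ with $a-b=t^mD_p/(1-t)$. The inequalities $a\preceq C_A^-$ and $b\succeq C_B^+$ will follow from \eqref{e:cpm}. It then suffices to check (ii) and (iii) of Lemma \ref{l:comp}, which we do with Lemma \ref{l:inv}.

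\smallskip
\emph{Case 1: $\kappa\ge3$, $m=1$.} Take $a=1+t$, $b=1+t^2/(1-t)$, $p=\infty$. We have $h\le1/(\kappa+1)$, and $1/(\kappa+1)$ has the digits $0,\kappa-1,0,\kappa-1,\dots$. So $\eps_1=0$, and either $\eps_2\le\kappa-2$, or $\eps_2=\kappa-1$ and $\eps_3=0$. Hence
$$
E(1/2)<\max\Big\{\frac{2\kappa-3}4,\ \frac{3(\kappa-1)}8\Big\}\le\frac{3(\kappa-2)}4 ,
$$
that is, $P_a(1/2)<0$. For $c=a$ the coefficient \eqref{e:coef} is $3-\kappa$ if $n=1$, and at most $2^nP_a(1/2)$ if $n\ge2$. So $D_\infty/P_a\succeq1$. Next,
$$
P_b=1-\kappa t+(1+\eps_2)t^2-\sum_{k\ge3}(\kappa-1-\eps_k)t^k .
$$
If $\eps_2\le\kappa-2$, then $P_b\preceq(1-t)(1-(\kappa-1)t)$. Otherwise
$$
P_b\preceq1-\kappa t+\kappa t^2-(\kappa-1)t^3\preceq(1-t)^2\big(1-(\kappa-2)t\big).
$$
Either way $1/P_b\succeq0$.

\smallskip
\emph{Case 2: $\kappa=2$, $m\ge2$, $h\le1/(4^m+1)$.} Take $a=1+t^m+t^{2m}$, $b=1+t^{m+1}/(1-t)$, $p=m$. Lemma \ref{l:pos}(3) gives $1/P_a\succeq0$. Since $\eps_k=0$ for $k\le m+2$,
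$$
P_b=1-2t+t^{m+1}-\sum_{k\ge m+2}(1-\eps_k)t^k\preceq D_{m+1}=D_m-t^m(1-t)^2 .
$$
Hence $P_b(r_m)<0$ and $D_{m+1}/P_b\succeq1$. Furthermore,
$$
\frac{D_{m+1}}{(1-t)^2}=1-\sum_{n\ge2}(n-1)t^n+\frac{t^{m+1}}{1-t}\preceq1 .
$$
So $D_m/D_{m+1}=1+t^m(1-t)^2/D_{m+1}\succeq1$, and $D_m/P_b\succeq1$.

\smallskip
\emph{Case 3: $\kappa=2$, $m=1$, $h\le1/5$.} This includes the case $m=1$, $\tau(B)\ge3$. Take $a=1+t+t^2$, $b=1+t^2/(1-t)$, $p=1$. Put $R=\sum_{k\ge3}(1-\eps_k)t^k$. Then
$$
P_b=(1-t)^2-R,\qquad P_a=D_1\Big(1-\frac{t^3}{1-t}\Big)+t^4-R .
$$
In particular $1/P_b\succeq0$. In base two $1/5=0.\overline{0011}$, so $R\succeq t^3$, or $R\succeq t^4$, or $R\succeq t^5+t^6$. As $R$ has infinitely many nonzero terms, $R(r_1)>r_1^5+r_1^6=r_1^4$ and $P_a(r_1)<0$. The coefficients of $1/D_1$ are nondecreasing and $t^5+t^6=t^4-t^4D_1$. So in all three cases $R/D_1\succeq t^4/D_1-t^4$. Therefore
$$
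\frac{P_a}{D_1}\preceq1-\frac{t^3}{1-t}+t^4\preceq1,
$$
and $D_1/P_a\succeq1$.

\smallskip
\emph{Case 4: $\kappa=2$, $m=2$, $\tau(B)\ge4$.} Take $a=1+t^2$, $b=1+t^4/(1-t)$, $p=1$. Put $R=\sum_{k\ge4}(1-\eps_k)t^k$. Now $h\le1/9=0.\overline{000111}$, so $R\succeq t^i$ for some $i\in\{4,5,6\}$, or $R\succeq t^7+t^8$. We have
$$
P_b=1-2t+2t^4-R,\qquad P_a=D_1\Big(1-t+t^2-2t^3-\frac{t^5}{1-t}\Big)+t^6-R .
$$
As in Case 3, $R(r_1)>r_1^6$ and $R/D_1\succeq t^6/D_1-t^6$. Hence $P_a(r_1)<0$ and $P_a/D_1\preceq(1-t^4)/(1+t)$, so $D_1/P_a\succeq1$. Finally,
$$
\frac{1-2t+2t^4}{(1-t)^2}=1-t^2+\sum_{n\ge3}(n-5)t^n ,
$$
while the $n$th coefficient of $R/(1-t)^2$ is at least $1$ for $n=7$ and at least $n-5$ for $n\ge8$. Thus
$$
\frac{P_b}{(1-t)^2}\preceq1-2t^3-t^4+t^6+t^7=(1-t^3)(1-t^3-t^4),
$$
and $1/P_b\succeq0$.
\end{proof}

\subsection{Examples in which the order is reversed.}\label{s:sharp}

\begin{proof}[Proof of the Sharpness Theorem]
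(1) Let $h=1/(4^m-2^{m+1})\le1/48$ and
$$
\eta=2^{m+1}h=\frac1{2^{m-1}-1}=2^{1-m}+4h\le\frac13 .
$$
For $k\ge m+1$ the numbers $\ell_k$ run periodically through $\eta,2\eta,\dots,2^{m-2}\eta=(1+\eta)/2$. So $\eta\le\ell_k\le2/3$ for these $k$. Put
$$
A=(\alpha,\alpha+h)\ \text{ with }\ \alpha=\tfrac34(1+2^{-m}),\qquad B=(2^{1-m},2^{1-m}+h).
$$

For the hole $B$, the arc $G_k$ lies in $(2^{2-m},1)$ if $1\le k\le m-2$, and so it misses $B$. For $k\ge m-1$ we have $G_k=(0,\ell_k)$. This arc misses $B$ if $k\le m$, because $\eta/2<2^{1-m}$. It contains $B$ if $k>m$, because $\eta>2^{1-m}+h$.

For the hole $A\subset(3/4,1)$ the arcs are as follows.
\begin{itemize}
\item $G_1\subset(1/2,\ 1/2+3/16+1/24)$ misses $A$.
\item $G_k=2^{k-m}(3/4,\ 3/4+2^{-m}+2h)$ for $2\le k\le m$. This arc lies in $(0,1/2)$ if $k<m$, and it contains $A$ if $k=m$.
\item $G_{m+1}=(1/2,1/2+\eta)$ misses $A$. Indeed $1/2+\eta=5/6<27/32=\alpha$ if $m=3$, and $\eta\le1/7$ if $m\ge4$.
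\item $G_k=(0,\ell_k)\subset(0,2/3)$ for $k\ge m+2$.
\end{itemize}
Consequently
$$
C_A^\pm=a:=1+t^m,\qquad C_B^\pm=b:=1+\frac{t^{m+1}}{1-t}.
$$
The values of $\tau$ are as stated, and so are those of $\pi$ by Proposition \ref{p:rec}(3). Lemmas \ref{l:pos}(3) and \ref{l:bounds} give $t_a,t_b<1$, $\rho(A)=\ln(2t_a)$ and $\rho(B)=\ln(2t_b)$. But
$$
P_a-P_b=\frac{t^m(1-2t)^2}{1-t},
$$
so $P_b(t_a)<0$ and $t_b<t_a$.

(2) Let $h=\kappa^{-N}$ with $N\ge g+2$. Put $I=(0,h)$ and $B=(h^2,h+h^2)$. The least positive point of period at most $N$ is $1/(\kappa^N-1)>h+h^2$, so $\pi(B)>N$. Up to one point, $B\subset I\cup T^{-N}I$. Hence $s_n(B)\ge s_{n+N}(I)$ and $\rho(B)\le\rho(I)$. Let $A$ be the Markov hole of length $h$ that contains $1/(\kappa+1)$. Then $\pi(A)=\tau(A)=2$, and $\rho(I)<\rho(A)$ by the Main Theorem.

(3) With the same $h$, let $B$ be the Markov hole of the word $10^{N-2}1$. Then $\tau(B)=N-1$ and $C_B^\pm=b:=1+t^{N-1}$. By Lemmas \ref{l:pos} and \ref{l:bounds}, $\rho(B)=\ln(\kappa t_b)$ with $t_b<1$. The polynomial
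$$
1-\kappa t+t^N=P_b+(\kappa t-1)t^{N-1}
$$
is positive on $[0,t_b]$.

Let $\alpha=h/(\kappa-1)$ and $A_0=(\alpha,\kappa\alpha)$. For $1\le k<N$ we have $T^kA_0\subset(\kappa\alpha,1)$, so $\tau(A_0)\ge N$. For large $L$ the translate $A=A_0-\kappa^{-L}$ has length $h$ and $\tau(A)=1$. The hole $A'=A\cap A_0$ has length $\kappa^{-N}-\kappa^{-L}$, and $C^+_{A'}\preceq c:=1+t^N+\dots+t^{L-1}$. For this length
$$
P_c=1-\kappa t+t^N-t^L\preceq(1-t)(1-t-\dots-t^{N-1}),
$$
so $1/P_c\succeq0$. If $L$ is large, then $P_c>0$ on $[0,t_b]$. Hence $\rho(A)\ge\rho(A')\ge\ln(\kappa t_c)>\rho(B)$.
\end{proof}

\subsection{The slowest and the fastest hole.}\label{s:extr}

\begin{proof}[Proof of the Extremal Holes Theorem]
(1) Regard $\mu_n$ as a periodic measure on $\mathbb R$. For an interval $I$ and $n\ge0$ we have $\mu_n(I)\le\mu_{n-1}(\kappa I)$, with equality if $I$ misses the hole. Let $g_n(\ell)$ be the value of $\mu_n([0,\ell])$ for the hole $(1-h,1)$. We claim that for the hole $H$
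$$
\mu_n(I)\le g_n(|I|)\qquad\text{for all bounded intervals } I .
$$
For $n=-1$ this is an equality. Assume it for $n-1$. If $|I|\le1-h$, then
$$
\mu_n(I)\le\mu_{n-1}(\kappa I)\le g_{n-1}(\kappa|I|)=g_n(|I|).
$$
If $1-h\le|I|\le1$, this gives $\mu_n(I)\le\mu_n(\T\setminus H)\le g_n(1-h)=g_n(|I|)$. For longer $I$, cut off unit intervals and use $g_n(\ell+1)=g_n(\ell)+g_n(1)$. The claim follows, and the case $|I|=1$ is (1).

(2) For the hole $H^*$ we have $G_k\subset(1-\kappa^{k-j},1-\kappa^{k-j-1})$ if $1\le k<j$. If $k\ge j$, then $G_k=(0,\ell_k)$, and $\ell_k<1-\kappa^{-j}$ by the condition on the digits. All these arcs miss $H^*$, so $C^\pm_{H^*}=1$. Take $c=1$, so that $t_c=t^*$. Lemma \ref{l:renewal} applied to $H^*$ gives $W_{H^*}=W_c$ and $h/P_c=(1-\kappa t)Z\succeq0$. Since $c\preceq C_H^-$, Lemma \ref{l:bounds} gives $W_H\succeq W_{H^*}$. It also gives $\rho(H^*)\ge\ln(\kappa t^*)$, with equality if $t^*<1$. If $t^*=1$, equality follows from $(0,\kappa^{-n}/2)\subset X_n$.
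\end{proof}

\begin{remark}
The lengths allowed in (2) form a set of Hausdorff dimension one. They include $r\kappa^{-N}$ for every rational $r>0$ and all large $N$. The lower bound used there is of Golod--Shafarevich type: it is the bound for a list of forbidden words with $\eps_k$ words of each length $k$.
\end{remark}

\section{Some generalizations.}\label{sec:gen}

\subsection{Expanding maps of the circle.}\label{s:circle}
Let $f$ be a $C^2$ map of the circle of degree $\kappa$ with $f'>1$. It is conjugate to $T$ by a homeomorphism \cite[Section 2.4]{KH}. The conjugacy takes arcs to arcs and the measure of maximal entropy to $\lambda$. So all the results above hold for $f$ if lengths and survival probabilities are taken with respect to that measure.

\subsection{Gibbs measures.}
No other Gibbs measure can be used, however large a gap between the two times is required.

\begin{theorem}
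Let $\nu$ be the equilibrium state of a H\"older function $\phi$ for $f$, and compute escape rates with respect to $\nu$. The following are equivalent.
\begin{enumerate}
\item $\nu$ is the measure of maximal entropy.
\item There is $g\ge1$ such that $\rho(A)\le\rho(B)$ for all holes with $\nu(A)=\nu(B)$ and $\pi(A)+g\le\tau(B)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Section \ref{s:circle}, (1) implies (2) with $g=2$. Assume (2). Normalize $\phi$ to have pressure zero, and write $S_n\phi=\sum_{i<n}\phi\circ f^i$. Ferguson and Pollicott \cite[Theorem 1.1]{FP} proved that, if $x$ has least period $p$ and $H=(x-\delta,x+\delta)$, then
$$
\lim_{\delta\to0}\frac{\rho(H)}{\nu(H)}=1-e^{S_p\phi(x)} .
$$
For small $\delta$ we have $\pi(H)=\tau(H)=p$. The measure $\nu$ has full support and no atoms, so any two points are the centres of arbitrarily small holes of equal measure. Thus (2) implies
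\begin{equation}\label{e:mult}
S_p\phi(x)\ge S_q\phi(y)
\end{equation}
whenever $x$ and $y$ have least periods $p$ and $q\ge p+g$.

Let $z$ be a periodic point, let $\bar\phi(z)$ be the average of $\phi$ over its orbit, and let $z_1z_2\dots$ be its digits under the conjugacy with $T$. For a prime $n$, repeat the word $z_1\dots z_{n-1}d$ with a digit $d\ne z_1$. This gives a point $z^{(n)}$ of least period $n$. By H\"older continuity, $S_n\phi(z^{(n)})=n\bar\phi(z)+O(1)$.

Take two periodic points $z$, $w$ and primes $p,q\to\infty$ with $q\ge p+g$ and $q/p\to1$. Applying \eqref{e:mult} to $z^{(p)}$ and $w^{(q)}$ gives $\bar\phi(z)\ge\bar\phi(w)$. By symmetry all periodic averages are equal. By the Liv\v sic theorem, $\phi$ is then a constant plus $\psi\circ f-\psi$ with $\psi$ continuous. So $\nu$ maximizes entropy.
\end{proof}

\section{Conclusions.}\label{sec:end}

The ordering of holes found in \cite{BY} does not depend on the Markov property. For $\kappa\ge3$ it holds for all arcs, once the period of one hole is compared with the recurrence time of the other. For the doubling map a difference of two between these times always suffices, and a difference of one does not.

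Two questions are left open. We have not listed all the exceptional pairs of holes for the doubling map. We also have not determined the fastest hole for lengths that violate the hypothesis of part (2) of the Extremal Holes Theorem, and almost every length is of this kind.

\end{document}
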